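\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.55cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\Ya}{\mathcal{Y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oS}{\overline{S}}

\begin{document}

\title{Forward Nonlinear Filtering Diffusions:\\ Well-Posedness and Convergence of the Feedback Particle Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
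\maketitle

\begin{abstract}
The feedback particle filter is a McKean--Vlasov diffusion designed to have the nonlinear filter as its conditional law. Its gain solves a Poisson equation weighted by that law. We prove that this diffusion exists for all time, is unique and is exact, for nonlinear models with unbounded drift and sensor and without log-concavity. The key step is a Poincar\'e-type inequality for the filter. It needs a condition at infinity, and an example shows that some such condition is necessary. We also prove that an interacting system of $N$ particles, with no weights and no resampling, converges to the true filter. The rate is $N^{-1/2}$ on a torus and polynomial on $\RR^m$. Coupled with the backward smoothing diffusion, it gives a convergent smoother without weights.
\end{abstract}

\noindent\textbf{\small Keywords}{\small: Nonlinear filtering and smoothing; feedback particle filter; McKean--Vlasov diffusions; Poisson equation; Poincar\'e inequality; interacting particle systems; Zakai equation.}

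\medskip
\noindent\textbf{\small Mathematics Subject Classification}{\small: 60G35; 93E11; 93E14; 60H15; 65C35.}

\section{Introduction}

Let $W$ and $V$ be independent Brownian motions in $\RR^m$ and $\RR^n$. We study the signal and observation
\begin{equation}\label{model}
dX_t=a(X_t)\,dt+dW_t,\qquad dY_t=b(X_t)\,dt+dV_t,\qquad Y_0=0 .
\end{equation}
The drift $a$ and the sensor $b$ are smooth, with bounded derivatives of all orders $\geq1$. The functions themselves may be unbounded. The state $X_0$ is independent of $(W,V)$ and has density
\begin{equation}\label{prior}
p_0(x)=\exp\left(-\tfrac12\,x'\Theta x-U(x)\right),
\end{equation}
where $\Theta$ is positive definite and $U$ is smooth with bounded derivatives of all orders $\geq 1$. This class contains the Gaussian laws and their finite mixtures with a common covariance. We write $\pi_{t,s}$ for the law of $X_s$ given $\Ya_t=\sigma(Y_u,\,u\le t)$. The filter is $\pi_t=\pi_{t,t}$, and its density is $p_t$.

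Anderson, Bishop, Del Moral and Palmier \cite{ABDP} showed that the smoothing laws $\pi_{t,s}$ are the marginals of a diffusion run backward in time, with generator
\begin{equation}\label{backward}
\La_s=\tfrac12\Delta+(\nabla\log p_s-a)'\nabla .
\end{equation}
That diffusion starts from $\pi_t$ and its drift involves $p_s$, so it needs a forward partner which produces the filter. The candidate they point to is the feedback particle filter of Yang, Mehta and Meyn \cite{YMM,YLMM}; a related construction is due to Crisan and Xiong \cite{CX}. In it a copy of the signal is steered by the observations, through a gain which depends on its own conditional law. No importance weights appear.

Two basic questions about this filter have, to our knowledge, remained open for nonlinear models; see the survey \cite{TM}.

The first is whether the diffusion exists. The exactness theorems of \cite{YMM,YLMM} assume an admissible gain. The usual way to obtain one is a Poincar\'e inequality for $\pi_t$. This was established for a constant signal in \cite{LMMR}, and in \cite{PRS} under conditions which keep $\pi_t$ log-concave.

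The second is whether a finite system of interacting particles converges to $\pi_t$. For linear Gaussian models the method is an ensemble Kalman--Bucy filter, which is well understood \cite{DT,BD}. For nonlinear models, \cite{TMM} estimates the error of a kernel approximation of the gain from independent samples of a fixed density. The work \cite{PS} studies that approximation and outlines a route to a mean field limit.

Section~\ref{sec-main} states our answers to both questions. They rest on three observations.
\begin{itemize}
\item The observations change $\log p_t(x)$ only by $o(|x|^2)$. For a sufficiently concentrated prior, the remaining deterministic density is almost increasing in time. Mass found in a remote mode must have crossed the surrounding valley earlier, so that valley cannot be deep.
\item The ratio of the particle's density to $p_t$ is transported by the gain and diffused by the operator (\ref{backward}). This rules out explosion with no growth bound on the gain.
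\item For $N$ particles, a gain computed from a smoothed empirical measure creates errors of the same differential order as the Laplacian. Together these errors have a favourable sign.
\end{itemize}
We borrow several standard devices: the robust form of the filter \cite{CC}, path arguments for Poincar\'e inequalities \cite{DS}, renormalization of transport equations \cite{DL}, moderate interaction \cite{Oel}, and flat-top kernels \cite{PR}. Section~\ref{sec-shape} studies the filtering density and Section~\ref{sec-proofs} proves the main results.

\subsection{Notation}

A prime denotes transposition. We identify a measure with its density and write $\rho(f)=\int f\,d\rho$. The generator of the signal is $L=\frac12\Delta+a'\nabla$, and a star denotes the formal adjoint. The innovation $I_t=Y_t-\int_0^t\pi_s(b)\,ds$ is a Brownian motion. We localize with
$$
\tau_j=j\wedge\inf\{t:|Y_t|\ge j\}.
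$$
We fix a smooth $0\le\chi\le1$, equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|<2\}$, and put $\chi_R=\chi(\cdot/R)$.

Let $\rho$ be a positive continuous probability density and put $g=b-\rho(b)$. The \emph{gain} $K[\rho]$ is the matrix whose columns are gradients $K^l=\nabla\phi_l\in L^2(\rho)$ satisfying, in the sense of distributions,
\begin{equation}\label{poisson}
-\dv(\rho\,K^l)=g_l\,\rho,\qquad 1\le l\le n .
\end{equation}
Gradients of $C_c^\infty$ functions are dense among gradients in $L^2(\rho)$, by truncation, cutoff and mollification. So there is at most one gain. We write $D_l=(K^l)'\nabla$.

\section{Main Results}\label{sec-main}

Let $\oX_0$ have density $p_0$ and let $\oW$ be a Brownian motion. They are independent of each other and of $(X,Y)$. The feedback particle filter, in the It\^o form of \cite{YLMM}, is
\begin{equation}\label{fpf}
d\oX_t=a(\oX_t)\,dt+d\oW_t+K_t(\oX_t)\Big(dY_t-\frac{b(\oX_t)+\rho_t(b)}{2}\,dt\Big)+\frac12\sum_l (D_lK_t^l)(\oX_t)\,dt ,
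\end{equation}
where $K_t=K[\rho_t]$ and $\rho_t$ is the density of $\oX_t$ given $\Ya_t$.

By a \emph{solution} we mean a continuous process, adapted to $(\oX_0,\oW,Y)$, which satisfies (\ref{fpf}) and has the following regularity. The density $\rho_t$ is positive, and $\rho,\nabla\rho,\nabla^2\rho$ are continuous in $(t,x)$. The gain exists and is predictable. Finally $K_t(x)$, $\nabla K_t(x)$ and $\rho_t(|b|)$ are almost surely locally bounded.

Our first theorem requires one of three conditions at infinity.
\begin{itemize}
\item[(H1)] $b(x)=o(|x|)$.
\item[(H2)] $a(x)=A_0x+o(|x|)$ and $b(x)=B_0x+o(|x|)$ for some matrices $A_0,B_0$.
\item[(H3)] The function $|\Theta x|^2+2\,a(x)'\Theta x-|b(x)|^2$ is bounded below.
\end{itemize}
The first two allow every prior (\ref{prior}). The third allows every drift and every sensor: it holds for $\Theta=\theta\,\mathrm{Id}$ once $\theta>\ell_a+(\ell_a^2+\ell_b^2)^{1/2}$, where $\ell_a,\ell_b$ are the Lipschitz constants.

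\begin{theo}\label{th1}
Assume (H1), (H2) or (H3).
\begin{itemize}
\item[(i)] For each $1\le r<2$ and $j\geq1$ there is a deterministic constant $C$ such that, for $t\le\tau_j$ and $f\in C_c^\infty$,
\begin{equation}\label{poincare}
\inf_{c\in\RR}\ \pi_t(|f-c|^r)^{1/r}\le C\,\pi_t(|\nabla f|^2)^{1/2}.
\end{equation}
The gain $K[p_t]$ exists and is smooth in $x$.
\item[(ii)] Equation (\ref{fpf}) has a unique solution on $[0,\infty)$. For every $t$, the law of $\oX_t$ given $\Ya_t$ is $\pi_t$.
\end{itemize}
\end{theo}

We define the particle system first on a flat torus. Fix an even function $\vartheta\in C_c^\infty(\RR^m)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on the unit ball. Let $S$ be the Fourier multiplier with symbol $\vartheta(\xi/M)$. The particles $X^1,\dots,X^N$ start independently from $p_0$. Each solves (\ref{fpf}) with its own Brownian motion $W^i$, and with
\begin{equation}\label{particles}
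\rho_t=S\mu^N_t,\qquad \mu^N_t=\frac1N\sum_{i}\delta_{X^i_t}.
\end{equation}
Thus they interact through finitely many empirical Fourier coefficients. The coefficients of this system are smooth on the open set of configurations where $\rho>0$. It has a unique solution up to the exit time $\zeta_N$ from that set.

For the model (\ref{model}) on $\RR^m$ we run this system on the torus $[-4R,4R)^m$. We use the coefficients $\chi_Ra$ and $\chi_Rb$, the periodization of $p_0$, and the actual observations $Y$.

\begin{theo}\label{th2}
Let $\nu>m/2+1$ be an even integer. There is $\epsilon_0=\epsilon_0(m,\nu)>0$ such that the following holds for $M=N^\epsilon$, $0<\epsilon\le\epsilon_0$, and every $T<\infty$.
\begin{itemize}
\item[(i)] Consider (\ref{model}) on a flat torus, with $a,b$ smooth and $p_0$ smooth and positive. Then
$$
\lim_{\lambda\to\infty}\limsup_{N\to\infty}\ \PP\Big(\zeta_N\le T\ \text{ or }\ \sup_{t\le T}\|\mu_t^N-\pi_t\|_{H^{-\nu}}>\lambda N^{-1/2}\Big)=0 .
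$$
\item[(ii)] Consider (\ref{model})--(\ref{prior}) on $\RR^m$, with none of (H1)--(H3) assumed. Let $R^2=\epsilon_1\log N$ with $\epsilon_1>0$ small enough. There is $c>0$ such that, for every $f\in C_c^\infty(\RR^m)$,
$$
\lim_{N\to\infty}\PP\Big(\zeta_N\le T\ \text{ or }\ \sup_{t\le T}|\mu^N_t(f)-\pi_t(f)|>N^{-c}\Big)=0 .
$$
\end{itemize}
\end{theo}

The proofs are in Sections~\ref{sec-p1} and~\ref{sec-p2}.

\subsection{Consequences for smoothing}

Let $\Ka_{t,s}$ be the transition kernel of the backward diffusion with generator (\ref{backward}). Theorem~2.1 of \cite{ABDP} states that $\pi_{t,s}=\pi_t\Ka_{t,s}$ when $p_u$ is positive and $p_u,\nabla p_u$ are bounded. Its proof applies equally on a torus. Lemma~\ref{lem-shape} below verifies these assumptions for our unbounded sensors, and shows that the backward drift has linear growth. So, in the setting of Theorem~\ref{th1}, running (\ref{fpf}) up to time $t$ and then running the backward diffusion samples $\pi_{t,s}$ exactly.

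For $N$ particles, let $\Xa^i_{t,s}$ run backward from $X^i_t$, with fresh independent noises and with $p_s$ replaced by $S\mu_s^N$ in (\ref{backward}).

\begin{cor}\label{cor}
In the setting of Theorem~\ref{th2}(i), let $\delta>0$ and let $\epsilon$ be small enough. For smooth $f$ and $s\le t\le T$,
$$
N^{1/2-\delta}\Big(\frac1N\sum_i f(\Xa^i_{t,s})-\pi_{t,s}(f)\Big)\longrightarrow0\quad\text{in probability.}
$$
\end{cor}

\subsection{Comments on the hypotheses}

Theorem~\ref{th1} is false without some condition at infinity. The following is proved in Section~\ref{sec-gain}.

\begin{prop}\label{counter}
There is a model (\ref{model}) with $m=n=1$, $a=0$ and a Gaussian prior, for which (\ref{poisson}) with $\rho=p_t$ has no solution in $L^2(p_t)$. This holds for every $t\in[\frac12,1]$ and every observation path.
\end{prop}

We also record what is not proved here. The signal noise is additive and nondegenerate throughout. Inequality (\ref{poincare}) is weaker than a spectral gap, although it suffices for the gain. The constants in Theorem~\ref{th2} depend on the dimension and on $T$, so we make no claim about the curse of dimensionality.

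\section{The shape of the filtering density}\label{sec-shape}

In this section $y$ is a continuous path with $y_0=0$, and we assume $t\le j$ and $\sup_{s\le t}|y_s|\le j$. Constants depend only on $j$ and the model. We write $h=o(|x|^2)$ if for every $\delta>0$ there is such a constant $C_\delta$ with $|h|\le\delta|x|^2+C_\delta$.

\subsection{A pathwise representation}

After an integration by parts, the Kallianpur--Striebel formula \cite{BC,CC} reads $\pi_t=\gamma_t/\gamma_t(1)$, where
\begin{equation}\label{KS}
\gamma_t(f)=\EE\Big[f(X_t)\exp\Big(y_t'b(X_t)-\int_0^ty_s'\,db(X_s)-\frac12\int_0^t|b(X_s)|^2ds\Big)\Big]
\end{equation}
is evaluated at $y=Y$. The unnormalized filter solves the Zakai equation $d\gamma_t=L^*\gamma_t\,dt+\gamma_t\,b'dY_t$. The law of $Y$ on $[0,t]$ has density $\gamma_t(1)$ with respect to Wiener measure.

Let $B$ be a Brownian motion, and put
$$
\hX_s=x-\int_0^sa(\hX_u)\,du+B_s,\qquad \Va=\dv a+\tfrac12|b|^2 .
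$$
Then $\gamma_t$ has the density $\gamma_t(x)=\EE\, e^{\Xi-\Phi}$, where
\begin{equation}\label{rep}
\Phi=\tfrac12\hX_t'\Theta\hX_t+\int_0^t\Va(\hX_s)\,ds,\qquad
\Xi=-U(\hX_t)+y_t'b(x)+\int_0^ty_{t-s}'\,db(\hX_s).
\end{equation}
Indeed, for fixed $W$ the map $X_0\mapsto X_t$ is a diffeomorphism with Jacobian $\exp\int_0^t\dv a(X_s)ds$. The path $X_{t-s}$ solves the equation of $\hX$ with $B_s=W_{t-s}-W_t$. A change of variables gives (\ref{rep}) for smooth $y$. Both (\ref{KS}) and (\ref{rep}) are continuous in $y$ for the uniform norm, by the moment bounds below.

We compare $\gamma_t$ with the deterministic function $q_t(x)=\EE\, e^{-\Phi}$. Call a random variable $H=H(t,x)$ \emph{negligible} if $\log\EE\, e^{k|H|}=o(|x|^2)$ for every $k>0$.

\begin{lem}\label{lem-shape}
\begin{itemize}
\item[(a)] The functions $\gamma_t$, $p_t$ and $q_t$ are smooth in $x$, with derivatives continuous in $(t,x)$. Each is at least $e^{-C(1+|x|^2)}$, and its derivatives of order $k\geq0$ are bounded by $C_ke^{-c|x|^2}$. Moreover $|\nabla\log p_t(x)|\le C(1+|x|)$.
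\item[(b)] If $H$ is negligible, then $\log\EE\, e^{H-\Phi}=\log q_t(x)+o(|x|^2)$. In particular,
$$
\log p_t(z)=\log q_t(x)+o(|x|^2)\qquad\text{for }|z-x|\le3\sqrt m .
$$
\end{itemize}
\end{lem}

\begin{proof}
Put $B^*=\sup_{s\le t}|B_s|$. By Gronwall's lemma,
$$
\sup_{s\le t}|\hX_s|\le C(1+|x|+B^*),\qquad |x|\le C(1+|\hX_t|+B^*),
$$
and the $x$-derivatives of $\hX_s$ of each order $\ge1$ are bounded by deterministic constants. Also
$$
c|\hX_t|^2-C\le\Phi\le C(1+|x|+B^*)^2 .
$$
Splitting according to whether $B^*\le c|x|$ gives $q_t(x)\le Ce^{-c|x|^2}$. Jensen's inequality gives the lower bound on $q_t$.

Say that $H$ has \emph{linear size} if $|H|\le C(1+|x|)+G$ with $\EE\, e^{cG^2}\le C$. Such an $H$ is negligible. By It\^o's formula, $\Xi$ and each of its $x$-derivatives is a term bounded by $C(1+|x|+B^*)$ plus a stochastic integral with bounded integrand. So these all have linear size, as do the derivatives of $\Phi$ of order $\geq1$.

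We may therefore differentiate under the expectation. Since $\EE\, e^{-2\Phi}\le Cq_t(x)$, the Cauchy--Schwarz inequality gives the upper bounds for $\gamma_t$, and Jensen's inequality gives the lower bound. Continuity in $(t,x)$ follows from continuity in probability and these moment bounds. The bounds give $c\le\gamma_t(1)\le C$, so they pass to $p_t$.

Next, write $|\nabla(\Xi-\Phi)|\le C(1+|x|)+G$ as above. For any $A>0$,
$$
|\nabla\log\gamma_t|\le (C+A)(1+|x|)+\gamma_t(x)^{-1}\,\EE\big[G\,e^{\Xi-\Phi};\ G>A(1+|x|)\big].
$$
The last term is at most $C\exp\big((C-cA^2)(1+|x|)^2\big)$, which is bounded for $A$ large. This proves (a).

For (b), let $r,r'>1$ be conjugate exponents. Since $e^{-\Phi}\le C$, H\"older's inequality gives
$$
\EE\, e^{H-\Phi}\le (Cq_t)^{1/r}\big(\EE\, e^{r'|H|}\big)^{1/r'},\qquad
q_t\le\big(\EE\, e^{H-\Phi}\big)^{1/r}\big(C\,\EE\, e^{r'|H|}\big)^{1/r'} .
$$
Use $|\log q_t|\le C(1+|x|^2)$ and take $r$ close to $1$. For the last claim, take $H=\Xi(z)+\Phi(x)-\Phi(z)$, which has linear size.
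\end{proof}

\subsection{Absence of bottlenecks}

\begin{lem}\label{lem-path}
Under (H3), every $x$ is joined to the origin by a continuous path on which $q_t\ge q_t(x)/C$.
\end{lem}

\begin{proof}
We have $q_0(x)=e^{-x'\Theta x/2}$. By (H3) there is $C_0\geq0$ with
$$
\big(\tfrac12\Delta-a'\nabla-\Va\big)q_0=\big(\tfrac12|\Theta x|^2+a'\Theta x-\tfrac12|b|^2-\tfrac12\operatorname{Tr}\Theta-\dv a\big)\,q_0\ge-C_0\,q_0 .
$$
It\^o's formula along $\hX$ then gives $\partial_tq_t\ge-C_0q_t$. Hence
\begin{equation}\label{mono}
q_s\le e^{C_0j}\,q_t\qquad\text{for }0\le s\le t .
\end{equation}

Let $C_1\ge0$ satisfy $\Va\ge-C_1$, and put $A=2e^{(C_0+C_1)j}$. Let $\Omega$ be the connected component of $\{q_t>q_t(x)/A\}$ which contains $x$. By the Markov property,
$$
s\longmapsto q_{t-s}(\hX_s)\exp\Big(-\int_0^s\Va(\hX_u)\,du\Big)
$$
is a bounded martingale. Stop it when $\hX$ leaves $\Omega$, or at time $t$. In the first case its value is at most $q_t(x)/2$, by (\ref{mono}). Therefore
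$$
q_t(x)\le\tfrac12\,q_t(x)+e^{C_1j}\sup_\Omega q_0 ,
$$
and some $z\in\Omega$ has $q_0(z)\ge q_t(x)/C$. Join $x$ to $z$ inside $\Omega$, and then $z$ to $0$ by a segment. On the segment $q_0\ge q_0(z)$, and (\ref{mono}) with $s=0$ finishes the proof.
\end{proof}

\begin{prop}\label{prop-poincare}
Inequality (\ref{poincare}) holds under each of (H1), (H2) and (H3).
\end{prop}

\begin{proof}
Assume (H3), and normalize $\pi_t(|\nabla f|^2)=1$. For $x\in\mathbb Z^m$, let $\Ba_x$ be the ball of radius $2\sqrt m$ centred at $x$. Let $f_0$ be the Lebesgue average of $f$ over $\Ba_0$.

By the Gaussian bounds on $q_t$, the path of Lemma~\ref{lem-path} stays in a ball of radius $C(1+|x|)$ about the origin. List the unit lattice cubes which it visits, and erase loops. This gives a chain of at most $C(1+|x|)^m$ balls from $\Ba_x$ to $\Ba_0$. Consecutive centres are at distance at most $\sqrt m$, and every point of these balls is within $3\sqrt m$ of the path. By Lemma~\ref{lem-shape}(b), on each ball $\Ba$ of the chain,
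$$
p_t\ge q_t(x)\,e^{o(|x|^2)},\qquad\text{and hence}\qquad\int_{\Ba}|\nabla f|^2\,dz\le q_t(x)^{-1}e^{o(|x|^2)} .
$$
Applying the Poincar\'e inequality for balls along the chain gives
$$
\|f-f_0\|_{L^2(\Ba_x,dz)}\le q_t(x)^{-1/2}e^{o(|x|^2)} .
$$
Using Lemma~\ref{lem-shape}(b) once more,
$$
\int_{\Ba_x}|f-f_0|^r\,p_t\,dz\le q_t(x)^{1-r/2}\,e^{o(|x|^2)}.
$$
Since $r<2$ and $q_t\le Ce^{-c|x|^2}$, this is summable over $x\in\mathbb Z^m$.

In the other two cases we compare with $q^0_t=\EE\, e^{-\Phi^0}$. Under (H1), $\Phi^0$ is $\Phi$ with $b$ replaced by $0$. Under (H2), it is $\Phi$ for the linear model $(A_0,B_0)$, built with the same $B$. In both cases Gronwall's lemma gives, for every $\delta>0$,
$$
|\Phi-\Phi^0|\le\delta\,(|x|+B^*)^2+C_\delta .
$$
So $\Phi-\Phi^0$ is negligible and $\log(p_t/q_t^0)=o(|x|^2)$. In particular $p_t/q_t^0$ and its reciprocal have bounded moments of all orders under $q_t^0$.

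After normalization, $q^0_t$ is a Lipschitz image of a Gaussian measure. Under (H2) it is itself Gaussian, with bounded covariance. Under (H1) it is the law of $X_t$ for a Gaussian $X_0$, and $X_t$ is Lipschitz in $X_0$ and in the Cameron--Martin directions of $W$. The Maurey--Pisier inequality \cite{Pis} states that $\EE|F-\EE F|^{r_1}\le C\,\EE|\nabla F|^{r_1}$ on Gaussian space, for $r_1\ge1$ and with a dimension-free constant. Take $r<r_1<2$ and use H\"older's inequality twice:
$$
\|f-c\|_{L^r(p_t)}\le C\|f-c\|_{L^{r_1}(q_t^0)}\le C\|\nabla f\|_{L^{r_1}(q^0_t)}\le C\|\nabla f\|_{L^2(p_t)} ,
$$
where $c$ is the mean of $f$ under the normalized $q_t^0$.
\end{proof}

\subsection{The gain}\label{sec-gain}

\begin{lem}\label{lem-gain}
Under (H1), (H2) or (H3), the gain $K_t=K[p_t]$ exists and is smooth. It is predictable when $y=Y$. Its derivatives of each order $\geq 0$ are bounded on each ball by a constant, and
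\begin{equation}\label{energy}
\pi_t\Big(|K_t|^2+\frac{|\nabla K_t|^2}{1+|x|^2}\Big)\le C .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{poincare}) with $r=3/2$, and since $\pi_t(g_l)=0$,
$$
|\pi_t(g_lf)|\le C\,\pi_t(|g_l|^3)^{1/3}\,\pi_t(|\nabla f|^2)^{1/2}\qquad\text{for }f\in C_c^\infty .
$$
Riesz' theorem gives $K^l=\nabla\phi_l$ with $\pi_t(|K^l|^2)\le C$. It is the $L^2(\pi_t)$ limit of Galerkin projections on a fixed countable family of gradients. These projections are continuous and adapted, which gives predictability. Interior elliptic regularity for
$$
\Delta\phi_l=-g_l-(\nabla\log p_t)'\nabla\phi_l
$$
gives smoothness and the local bounds.

For $\psi\in C_c^\infty$, two integrations by parts give
$$
\int\psi^2|\nabla^2\phi_l|^2\le2\int\psi^2(\Delta\phi_l)^2+C\int|\nabla\psi|^2|\nabla\phi_l|^2 .
$$
Take $\psi=\chi_R\,\big(p_t/(1+|x|^2)\big)^{1/2}$. As $|\nabla\log p_t|\le C(1+|x|)$, the right side is at most $C\pi_t(1+|K^l|^2)$. Let $R\to\infty$.
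\end{proof}

This proves Theorem~\ref{th1}(i).

\begin{proof}[Proof of Proposition~\ref{counter}]
Take $\Theta=10^{-4}$. Choose an even sensor $b$, with bounded derivatives and tending to $+\infty$, such that for $R=100^k$, $k\geq1$,
$$
b=R\ \text{ on }[R,3R],\qquad b=\sqrt R\ \text{ on }[10R,12R].
$$
Let $t\in[\frac12,1]$. Splitting according to whether $B^*\le R/2$, we get for large $R$
$$
q_t(2R)\le3e^{-R^2/8},\qquad q_t(11R)\ge\tfrac12\,e^{-72\Theta R^2-R/2}.
$$
By Lemma~\ref{lem-shape}(b), the same bounds hold for $p_t$ within distance $1$ of these points, up to factors $e^{o(R^2)}$.

Let $f$ increase from $0$ to $1$ on $[2R-1,2R+1]$ with $|\nabla f|\le1$, and be constant elsewhere. For large $R$ we have $g\ge1$ on the support of $f$. A solution $K\in L^2(p_t)$ would satisfy $\pi_t(K\nabla f)=\pi_t(gf)$, so
$$
\pi_t(K^2)\ge\frac{\pi_t(gf)^2}{\pi_t(|\nabla f|^2)}\ge\exp\Big(\big(\tfrac18-144\Theta-o(1)\big)R^2\Big).
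$$
The right side tends to infinity.
\end{proof}

\section{Filtering diffusions and proofs of the main results}\label{sec-proofs}

Let $\rho$ be a density with gain $K$, and let $g=b-\rho(b)$. Along (\ref{fpf}), It\^o's formula reads
\begin{equation}\label{ito}
df=\Aa f\,dt+\sum_lD_lf\,\big(dY^l-\rho(b_l)\,dt\big)+\nabla f'\,d\oW,\qquad
\Aa=L+\frac12\sum_l\big(D_l^2-g_lD_l\big).
\end{equation}
The Poisson equation and the adjoint of $\Aa$ take the form
\begin{equation}\label{adj}
(D_l^*-g_l)\rho=0,\qquad \Aa^*=L^*+\frac12\sum_lD_l^*(D_l^*-g_l).
\end{equation}

\subsection{Proof of Theorem~\ref{th1}}\label{sec-p1}

\paragraph{Existence.} Consider (\ref{fpf}) with $\rho_t$ replaced by the true density $p_t$. By Lemma~\ref{lem-gain}, its coefficients are predictable, and locally Lipschitz with deterministic constants up to $\tau_j$. So it has a unique solution $\oX$ up to an explosion time. We must show that there is no explosion and that the conditional law is $\pi_t$.

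Fix $j$ and $R\geq 1$, and work on $[0,\tau_j]$. Write the equation in terms of $\oW$ and $I$, and multiply its drift and its gain by $\chi_{3R}$. Let $\widetilde X$ solve this truncated equation. Let $v\geq0$ be smooth and bounded with all its derivatives, and put
$$
\eta_t(f)=\EE\Big[f(\widetilde X_t)\exp\Big(-\int_0^tv(\widetilde X_s)\,ds\Big)\,\Big|\,\Ya_t\Big].
$$
We assume that $v=0$ on $\{|x|\le2R\}$.

Integrating It\^o's formula over $(\oX_0,\oW)$ shows that $\eta$ solves a linear stochastic PDE driven by $I$, in a Sobolev space of negative order. The coefficients are predictable and bounded with all their derivatives. The noise $\oW$ makes the equation uniformly stochastically parabolic. Such an equation has a unique solution in each Sobolev space $H^k$, $k\in\RR$, for initial data in $H^{k-1}$ \cite[Theorem 5.1]{Kry}. Since $p_0$ is a Schwartz function, $\eta_t$ is a smooth density. On $\{|x|<2R\}$ it satisfies pointwise
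\begin{equation}\label{fp}
d\eta=\Aa^*\eta\,dt+\sum_lD_l^*\eta\,dI^l .
\end{equation}

Put $h=\eta/p$. By (\ref{adj}),
$$
D_l^*(hp)=p\,(g_lh-D_lh),\qquad \Aa^*(hp)=L^*(hp)+\frac p2\sum_l\big(D_l^2h-g_lD_lh\big).
$$
Also $dp=L^*p\,dt+p\,g'dI$. By the product rule, (\ref{fp}) is equivalent to
\begin{equation}\label{ratio}
dh=\Big(\La_th+\frac12\sum_l\big(D_l^2h+g_lD_lh\big)\Big)dt-\sum_lD_lh\,dI^l ,
\end{equation}
where $\La_t$ is the backward generator (\ref{backward}).

Let $\beta(u)=(1-u)_+^3$, which is convex and $C^2$. By It\^o's formula, $\beta(h)$ solves (\ref{ratio}) with the additional drift $-\frac12\ddot\beta(h)|\nabla h|^2\le0$. Hence $\omega=\beta(h)\,p$ solves (\ref{fp}) with an additional nonpositive drift. Moreover $0\le\omega\le p$ and $\omega_0=0$. Testing against $\chi_R$, we get for $\tau=t\wedge\tau_j$
\begin{equation}\label{leak}
\EE\,\omega_\tau(\chi_R)\le\EE\int_0^{\tau_j}\pi_s\big(|\Aa\chi_R|\big)\,ds .
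\end{equation}
Since $|\nabla\chi_R|\le C/(1+|x|)$ and $a,g$ have linear growth,
$$
|\Aa\chi_R|\le C\,1_{\{|x|\ge R\}}\Big(1+|K|^2+\frac{|\nabla K|^2}{1+|x|^2}\Big).
$$
By (\ref{energy}) and dominated convergence, the right side of (\ref{leak}) tends to $0$ as $R\to\infty$. H\"older's inequality gives
$$
\int(p_\tau-\eta_\tau)_+\,dx\le\pi_\tau(1-\chi_R)+\omega_\tau(\chi_R)^{1/3}.
$$
We conclude that
\begin{equation}\label{lower}
\EE\int(p_\tau-\eta_\tau)_+\,dx\le\delta_R ,
\end{equation}
where $\delta_R\to0$ and $\delta_R$ does not depend on $v$.

First choose $v>0$ on $\{|x|>2R\}$, replace $v$ by $kv$, and let $k\to\infty$. By (\ref{lower}), $\EE\,\eta_\tau(1)\ge1-\delta_R$. So, with probability at least $1-\delta_R$, the process $\widetilde X$ stays in $\{|x|\le2R\}$ up to time $\tau$. On that event $\widetilde X=\oX$ up to $\tau$. Since $R$, $t$ and $j$ are arbitrary, $\oX$ does not explode.

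Next choose $v=0$. Then $\eta_\tau$ is a probability density, and (\ref{lower}) gives $\EE\|\eta_\tau-p_\tau\|_{L^1}\le2\delta_R$. Letting $R\to\infty$ and then $j\to\infty$ identifies the conditional law of $\oX_t$ as $\pi_t$. The required regularity is given by Lemmas~\ref{lem-shape} and~\ref{lem-gain}.

\paragraph{Uniqueness.} Take any solution, with conditional density $\rho_t$. Integrate (\ref{ito}) over $(\oX_0,\oW)$ for $f\in C_c^\infty$, after localizing with $\Ya$-stopping times. By (\ref{adj}),
$$
d\rho=L^*\rho\,dt+\rho\,(b-\rho(b))'\big(dY-\rho(b)\,dt\big).
$$
Put
\begin{equation}\label{Gamma}
\Gamma_t=\exp\Big(\int_0^t\rho_s(b)'\,dY_s-\frac12\int_0^t|\rho_s(b)|^2ds\Big).
\end{equation}
Then $\Gamma\rho$ solves the Zakai equation. Hence $u_t=e^{-Y_t'b}\,\Gamma_t\rho_t$ is almost surely a positive classical solution of
$$
\partial_tu=e^{-Y_t'b}\big(\tfrac12\Delta-a'\nabla-\Va\big)\big(e^{Y_t'b}u\big),\qquad u_0=p_0 .
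$$
Freeze $y=Y$. By It\^o's formula,
$$
s\longmapsto u_{t-s}(\hX_s)\exp\Big(\int_0^sy_{t-r}'\,db(\hX_r)-\int_0^s\Va(\hX_r)\,dr\Big)
$$
is a positive local martingale, and so a supermartingale. Comparing $s=0$ with $s=t$ and using (\ref{rep}), we get $\Gamma_t\rho_t\ge\gamma_t$. Thus $\Gamma_t/\gamma_t(1)\ge1$.

On the other hand, $\Gamma_t/\gamma_t(1)$ is the stochastic exponential of $\int(\rho_s(b)-\pi_s(b))'dI_s$, so its mean is at most $1$. It therefore equals $1$, and $\rho_t=p_t$. The solution then satisfies the locally Lipschitz equation considered in the existence proof, so it equals $\oX$. \qed

\subsection{Proof of Theorem~\ref{th2}}\label{sec-p2}

We treat both cases together, setting $R=1$ in case (i). Until Step~4, the symbols $a,b,p_0,\gamma_t,\pi_t$ refer to the model on the torus, driven by the actual path $Y$. We work on $[0,T\wedge\tau_j]$ under the measure $\PP_0$ which makes $Y$ a Brownian motion, independent of the initial positions and noises of the particles. By Lemma~\ref{lem-shape}(a), or its periodic version in Step~1, $\PP\le C_j\PP_0$ on events observable up to time $T\wedge\tau_j$.

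We write $\|\cdot\|_q$ for the norm of $H^q$, and put $\Lambda=(1-\Delta)^{1/2}$ and $\oS=1-S$. We set
$$
k=2\nu+m+4,\qquad \epsilon_0=\frac1{8(k+\nu+m)} .
$$
The letter $\kappa$ stands for a quantity of the form $C_je^{AR^2}$, where $C_j$ is independent of $N$, and $A$ is independent of $N$ and $j$. Only finitely many such quantities occur. By the choice of $\epsilon_1$, we may assume that each is at most $M^{1/4}$ for large $N$.

\paragraph{Step 1: a priori bounds.} The coefficients satisfy $|a|+|b|\le CR$, and their derivatives are bounded uniformly in $R$. The prior is at least $e^{-CR^2}$, and it is bounded with all its derivatives uniformly in $R$. Formula (\ref{rep}) holds on the torus, with $p_0(\hX_t)$ as the initial factor. The path $y$ enters only through $\Xi$, whose exponential moments are at most $C_je^{C_jR}$. As in Lemma~\ref{lem-shape},
$$
\gamma_t\ge1/\kappa,\qquad \|\gamma_t\|_{C^q}\le C_{j,q}\,e^{R^2}\quad\text{for every }q .
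$$
The kernel of $S$ has vanishing moments of all orders $\ge1$, and $M$ is a power of $N$. So
\begin{equation}\label{bias}
\|\oS\gamma_t\|_{C^k}\le\kappa/N .
\end{equation}

Define $\Gamma$ by (\ref{Gamma}) with $\rho=S\mu^N$, and put
$$
e_t=\Gamma_t\,\mu_t^N-\gamma_t,\qquad \tau=T\wedge\tau_j\wedge\zeta_N\wedge\inf\{t:\|e_t\|_{-\nu}\ge N^{-1/4}\}.
$$
Then $\Gamma=\gamma(1)+e(1)$ with $|e(1)|\le\kappa\|e\|_{-\nu}$. By (\ref{bias}) and Sobolev embedding,
\begin{equation}\label{kde}
\|\Gamma\rho-\gamma\|_{C^k}\le CM^{k+\nu+m}\|e\|_{-\nu}+\kappa/N .
\end{equation}
When $\|e\|_{-\nu}\le N^{-1/4}$, the right side is $O(N^{-1/8})$. So, for large $N$ and before $\tau$,
$$
1/\kappa\le\Gamma\le\kappa,\qquad \rho\ge1/\kappa,\qquad\|\rho\|_{C^k}\le\kappa .
$$
In particular, $\tau=T\wedge\tau_j<\zeta_N$ on the event $\sup_{t\le\tau}\|e_t\|_{-\nu}<N^{-1/4}$.

The energy estimate for (\ref{poisson}) and the Poincar\'e inequality on the torus give $\|K\|_0\le\kappa$. Iterating $H^q$ estimates for $\Delta\phi_l=-g_l-(\nabla\log\rho)'\nabla\phi_l$ then gives $\|K\|_{C^{2\nu+2}}\le\kappa$ before $\tau$.

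\paragraph{Step 2: the error equation.} Average (\ref{ito}) over the particles and multiply by $\Gamma$. By (\ref{adj}),
$$
(D_l^*-g_l)\mu^N=(D_l^*-g_l)\oS\mu^N .
$$
Subtracting the Zakai equation, we obtain
\begin{equation}\label{err}
de=\Big(L^*e+\frac12\sum_lD_l^*(r_l+\tilde r_l)\Big)dt+\sum_l\big(b_le+r_l+\tilde r_l\big)\,dY^l-\frac\Gamma N\sum_i\dv\big(\delta_{X^i}\,dW^i\big),
\end{equation}
where
$$
r_l=(D_l^*-g_l)\oS e,\qquad \tilde r_l=(D_l^*-g_l)\oS\gamma .
$$
By (\ref{bias}), $\|\tilde r_l\|_0\le\kappa/N$. We treat $K$ as a given predictable coefficient, so no Lipschitz estimate for $\rho\mapsto K[\rho]$ is needed.

\paragraph{Step 3: the energy estimate.} Put $w=\Lambda^{-\nu}e$. Since $\nu>m/2+1$, we have $w\in H^1$. It\^o's formula for the squared norm applies in the triple $H^{1-\nu}\subset H^{-\nu}\subset H^{-1-\nu}$. We first bound the drift terms of $\|e\|_{-\nu}^2$ which involve $r_l$, dropping the index $l$. Below, $\mathcal E$ denotes any term bounded in absolute value by $\kappa M^{-1}\|w\|_1^2$. We use three facts.
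\begin{itemize}
\item The multiplier $\oS$ vanishes for $|\xi|\le M$. So $\|\oS z\|_0\le M^{-1}\|z\|_1$.
\item The kernel of $S$ has first absolute moment $O(1/M)$. So the commutator of $S$ with multiplication by $K$ has norm at most $\kappa/M$ on $L^2$. Thus $\|[D,\oS]w\|_0\le\kappa M^{-1}\|w\|_1$.
\item We have $[\Lambda^{-\nu},D^*]=\Lambda^{-\nu}[D^*,\Lambda^\nu]\Lambda^{-\nu}$, and $[D^*,\Lambda^\nu]$ is a differential operator of order $\nu$. So $[\Lambda^{-\nu},D^*]$ maps $H^{q-\nu}$ to $H^q$ with norm at most $\kappa$, for $q=0,-1$.
\end{itemize}
Since $D^*=-D-\dv K$, these facts give
$$
\|\Lambda^{-\nu}r+\oS Dw\|_0\le\kappa M^{-1}\|w\|_1,\qquad \|r\|_{-\nu-1}\le\kappa\|\oS w\|_0\le\kappa M^{-1}\|w\|_1 .
$$
Consequently
\begin{align*}
\langle e,D^*r\rangle_{-\nu}&=\langle Dw,\Lambda^{-\nu}r\rangle_0+\mathcal E=-\langle Dw,\oS Dw\rangle_0+\mathcal E,\\
\|r\|^2_{-\nu}&=\|\oS Dw\|_0^2+\mathcal E,\\
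\langle be,r\rangle_{-\nu}&=-\langle\oS\Lambda^{-\nu}(be),Dw\rangle_0+\mathcal E=\mathcal E .
\end{align*}
As $0\le\oS\le1$, we have $\|\oS Dw\|_0^2\le\langle Dw,\oS Dw\rangle_0$. The leading terms therefore have a favourable sign, and
$$
\langle e,D^*r\rangle_{-\nu}+\|r\|_{-\nu}^2+2\langle be,r\rangle_{-\nu}\le\kappa M^{-1}\|w\|_1^2 .
$$

The terms which involve $\tilde r$ are at most $\kappa N^{-1}(1+\|w\|_1^2)$. The last term of (\ref{err}) contributes at most $\kappa/N$, because $\|\nabla\delta_x\|_{-\nu}$ is bounded uniformly in $x$ and $R$. The remaining terms satisfy
$$
2\langle e,L^*e\rangle_{-\nu}+\sum_l\|b_le\|^2_{-\nu}\le-\tfrac12\|w\|_1^2+CR^2\|w\|_0^2 ,
$$
with $C$ independent of $j$. For large $N$, the negative term absorbs all the other multiples of $\|w\|_1^2$. Up to time $\tau$ we thus have
$$
d\|e\|^2_{-\nu}\le\big(CR^2\|e\|_{-\nu}^2+\kappa/N\big)\,dt+d(\text{local martingale}).
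$$
So $e^{-CR^2t}\|e_t\|_{-\nu}^2+(T-t)\kappa/N$, stopped at $\tau$, is a nonnegative local supermartingale. The initial positions are independent, so $\EE_0\|e_0\|^2_{-\nu}\le C/N$. The maximal inequality yields
\begin{equation}\label{max}
\PP_0\Big(\sup_{t\le\tau}\|e_t\|_{-\nu}\ge z\Big)\le\frac{\kappa}{Nz^2},\qquad z>0 .
\end{equation}

\paragraph{Step 4: conclusion.} We have $\mu^N-\pi=(e-e(1)\pi)/\Gamma$, so $\|\mu^N-\pi\|_{-\nu}\le\kappa\|e\|_{-\nu}$. Combining (\ref{max}) with Step~1, for fixed $\lambda\geq1$ and large $N$,
\begin{equation}\label{final}
\PP\Big(\zeta_N\le T\ \text{ or }\ \sup_{t\le T}\|\mu_t^N-\pi_t\|_{-\nu}>\lambda\kappa N^{-1/2}\Big)\le \frac{C_j}{\lambda^2}+\PP(\tau_j<T).
\end{equation}
In case (i), $\kappa$ is a constant. Letting $\lambda\to\infty$ and then $j\to\infty$ proves (i).

In case (ii), $\lambda\kappa N^{-1/2}\le N^{-1/4}$ for large $N$. It remains to compare the filter on the torus with the filter on $\RR^m$. Lift the periodic model to $\RR^m$, and drive it with the same $X_0$ and $W$ as (\ref{model}). The two signals, and their weights in (\ref{KS}), coincide unless $X$ leaves $\{|x|\le R\}$ before $T$. That event has probability at most $Ce^{-cR^2}$, with $c$ independent of $j$.

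The lifted coefficients have linear growth and bounded derivatives, uniformly in $R$. So both weights have second moment at most $C_j$. By the Cauchy--Schwarz inequality, the two unnormalized filters differ by at most $C_je^{-cR^2/2}$ on $f$ and on the constant $1$. The true filter has $\gamma_t(1)\ge1/C_j$, so the normalized filters differ on $f$ by at most $C_jN^{-c\epsilon_1/2}$. Together with (\ref{final}), this proves (ii). \qed

\subsection{Proof of Corollary~\ref{cor}}

Fix $j$ and $\lambda$. Work on the event, determined by the forward system, where $\tau=T$ and $\sup_{u\le T}\|e_u\|_{-\nu}\le\lambda N^{-1/2}$. By (\ref{kde}),
$$
\sup_{u\le T}\|\nabla\log\rho_u-\nabla\log p_u\|_\infty\le CN^{-1/2+(k+\nu+m)\epsilon}.
$$
Let $\Xa^{i,*}$ be the exact backward diffusion, with the same terminal point and the same noise as $\Xa^i$. Its drift is Lipschitz. By Gronwall's lemma, $|\Xa^i_{t,s}-\Xa^{i,*}_{t,s}|$ obeys the same bound.

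Given the forward system and $Y$, the $\Xa^{i,*}$ are independent. So $\frac1N\sum_if(\Xa^{i,*}_{t,s})$ has conditional mean $\mu_t^N(\Ka_{t,s}f)$ and conditional variance $O(1/N)$. The exact drift has bounded derivatives of all orders, so $\|\Ka_{t,s}f\|_\nu\le C$. Hence $\mu^N_t(\Ka_{t,s}f)$ differs from $\pi_t(\Ka_{t,s}f)=\pi_{t,s}(f)$ by $O(N^{-1/2})$.

Choose $\epsilon$ with $(k+\nu+m)\epsilon<\delta$. By (\ref{max}), the event considered has probability close to $1$ when $j$ and then $\lambda$ are large. \qed

\end{document}
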